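# The anytime Chernoff–Stein lemma: exact second-order type-II error of test supermartingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a simple null and a known alternative, Forré showed that the type-II exponents of test supermartingales have supremum $D=\mathrm{KL}(P_0\|P_1)$. We determine this ceiling for every composite null, and we find how fast a single test supermartingale can approach it. For simple hypotheses we obtain the exact second-order term with no moment assumption beyond $D<\infty$. If the log-likelihood ratio has finite variance $V$, the optimal error is
$$\exp\big(-tD+(1+o(1))\sqrt{2Vt\log\log t}\,\big).$$
The same formula is attainable for composite nulls and unknown alternatives under an entropy condition. For Hölder log-densities on $[0,1]^d$ it is attainable above smoothness $d/2$ and unattainable below. In exponential families, an integral test decides which error curves are attainable.

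## 1. Setting and previous results

Let $\mathcal P$, the null, be a nonempty set of probability measures on a measurable space $\mathcal X$. Write $Pf=\int f\,dP$. Under $\mathbb P_Q$, the observations $X_1,X_2,\dots$ are i.i.d. with law $Q$. Put $S_t(f)=\sum_{n\le t}f(X_n)$.

An *e-variable* is a measurable $E:\mathcal X\to[0,\infty]$ with $PE\le1$ for all $P\in\mathcal P$. Let $\overline{\mathcal P}$ be the set of probability measures under which every e-variable has mean at most one. These are the probability measures in the effective null of [LRR]. For a simple null, $\overline{\mathcal P}=\mathcal P$. Define
$$D(Q)=\inf_{P\in\overline{\mathcal P}}\mathrm{KL}(P\|Q).$$

A *test supermartingale* is a sequence of measurable maps $W_t:\mathcal X^t\to[0,\infty]$ with $W_0=1$ and
$$\int W_t(x_1,\dots,x_{t-1},x)\,P(dx)\le W_{t-1}(x_1,\dots,x_{t-1})$$
for every history and every $P\in\mathcal P$. By scaling, this inequality extends to $P\in\overline{\mathcal P}$. Countable mixtures of test supermartingales are test supermartingales.

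For $\alpha\in(0,1)$ let $\tau_\alpha=\inf\{t:W_t>1/\alpha\}$. Ville's inequality gives $\mathbb P_P(\tau_\alpha<\infty)\le\alpha$ for $P\in\overline{\mathcal P}$. The two type-II errors are
$$\bar\gamma_t=\mathbb P_Q(\tau_\alpha>t)\ \le\ \gamma_t=\mathbb P_Q(W_t\le1/\alpha).$$
Following [F1], put
$$\Lambda(E)=\sup_{s\ge0}\{-\log QE^{-s}\},\qquad \Lambda^{(t)}(W)=\sup_{s\ge0}\{-t^{-1}\log\mathbb E_QW_t^{-s}\}.$$

**The ceiling.** For $\mathcal P=\{P\}$ and $\mathrm{KL}(Q\|P)<\infty$, Forré [F1, Thm. 4.25] proves $\sup_W\Lambda^{(t)}=\sup_E\Lambda(E)=\mathrm{KL}(P\|Q)$. He remarks, without a rate, that one betting sequence can approach this value as $t\to\infty$. He leaves open composite hypotheses, a second-order converse, and the sharpness of his bound for dependent data. The companion paper [F2] bounds the error of a given design.

**A known horizon.** Let $V=\operatorname{Var}_P(\log dQ/dP)$. Under an exponential moment condition, [F1, Thm. 5.6] obtains
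$$\log\gamma_t\le-tD+\sqrt{2Vt\log(1/\alpha)}+O(1)$$
with a design that depends on $t$, $\alpha$ and $Q$. The best such design is the Doob martingale of a Neyman–Pearson test [KM, CWAR]. Its second-order term is Strassen's $\sqrt{Vt}\,\Phi^{-1}(1-\alpha)$ [S]. These results use a different test for each horizon.

**Composite hypotheses.** Fixed-sample Stein exponents are known for convex classes on finite alphabets [BHLP, VE], and for a simple null with unknown alternative [H, ZCYC]. A first-order result for two-sample betting appears in [T]. At a fixed sample size, Hoeffding's test and other divergence tests lose in the second-order term against the Neyman–Pearson test [HRK].

**Other criteria.** Iterated-logarithm costs of anytime validity are known for expected sample size [Fa] and expected log-wealth [I]. The composite Stein lemma of [O] concerns the opposite regime, with fixed power and vanishing size.

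We study the type-II error of *one* test supermartingale over all horizons.

## 2. Results

### The ceiling

**Theorem A.** Let $\mathcal P$ be arbitrary.

1. For every $Q$ and $t$, $\ \sup_W\Lambda^{(t)}(W)=\sup_E\Lambda(E)=D(Q)$. If $D(Q)<\infty$, a unique $P^*\in\overline{\mathcal P}$ attains the infimum defining it.
2. Let $\mathcal Q$ be any family separable in total variation. Alternatively, let $\mathcal X$ be Polish, $\mathcal P$ convex and weakly closed, and $\mathcal Q$ the set of all laws; in this case $\overline{\mathcal P}=\mathcal P$. Then one test supermartingale satisfies
$$\lim_t-t^{-1}\log\gamma_t=\lim_t-t^{-1}\log\bar\gamma_t=D(Q)$$
for all $Q\in\mathcal Q$ and all $\alpha$. No test supermartingale has a larger exponent.
3. Consider an arbitrary filtered space with trivial $\mathcal F_0$, null $\mathbb P_0$, and alternative $\mathbb P_1\ll\mathbb P_0$ on each $\mathcal F_t$. Over nonnegative $\mathbb P_0$-supermartingales starting at one,
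$$\sup_W\Lambda^{(t)}(W)=t^{-1}\,\mathrm{KL}(\mathbb P_0|_{\mathcal F_t}\,\|\,\mathbb P_1|_{\mathcal F_t}).$$

### The second-order term

Suppose $D=D(Q)<\infty$. Choose a finite version of $dP^*/dQ$ and put
$$Z=D-\log\frac{dP^*}{dQ}\in(-\infty,\infty],\qquad \psi(\beta)=\log P^*e^{\beta Z}.$$
Then $P^*Z=0$ and $P^*e^Z\le e^D$. Define
$$\rho(t,u)=\min_{0<\beta\le1}\frac{u+t\psi(\beta)}{\beta},\qquad \rho_t=\rho(t,\log\log t)\quad(t\ge3).$$
In the setting of [F1], $\rho(t,\log\frac1\alpha)-tD$ is Forré's threshold $B_t(\beta)$ minimised over $\beta\le1$.

**Theorem B.** Suppose $D<\infty$ and $Z$ is not $P^*$-a.s. zero.

1. Let $\tau$ be any stopping time with $\mathbb P_{P^*}(\tau<\infty)<1$, for example $\tau_\alpha$ for any test supermartingale. For $c\in(0,1)$ let
$$G=\{t\ge3:\ \mathbb P_Q(\tau>t)\le e^{-tD+c\rho_t}\}.$$
Then $\sum_{t\in G,\,t\le T}1/t\le(\log T)^{c+o(1)}$. In particular, $G$ has logarithmic density zero.
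2. If the null is simple, one test supermartingale satisfies, for every $\alpha$,
$$\gamma_t\le\exp\big(-tD+(1+o(1))\rho_t\big).$$

If $V=P^*Z^2<\infty$, then $\rho_t\sim\sqrt{2Vt\log\log t}$. If $P^*(Z<-x)\sim ax^{-p}$ with $a>0$ and $1<p<2$, then
$$\rho_t\sim\tfrac p{p-1}\big(a\,\Gamma(2-p)\,t\big)^{1/p}(\log\log t)^{1-1/p}.$$

Thus not knowing the horizon costs exactly the replacement of $\log(1/\alpha)$ by $\log\log t$. In particular, any one test violates the fixed-horizon bound of [F1] outside a set of horizons of logarithmic density zero.

### Composite nulls and unknown alternatives

Let $\mathcal N(\mathcal G,\varepsilon)$ be the least number of sets of sup-norm diameter at most $\varepsilon$ that cover $\mathcal G$. Call a class $\mathcal H$ of bounded measurable functions *admissible* if:

- $Pf\le0$ for all $f\in\mathcal H$ and $P\in\mathcal P$; and
- $\mathcal H$ is a countable union of classes $\mathcal G$ with $\int_0^1\sqrt{\log\mathcal N(\mathcal G,\varepsilon)}\,d\varepsilon<\infty$.

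Call $Q$ *$\mathcal H$-regular* if
$$dQ=e^{f-D}dP^*,\qquad f\in\mathcal H,\quad P^*\in\overline{\mathcal P},\quad P^*f=0,\quad V(Q):=P^*f^2>0.$$
This agrees with the earlier notation, with $Z=f$. Indeed $\mathrm{KL}(P^*\|Q)=D$, while every $P\in\overline{\mathcal P}$ has $Pf\le0$ and hence $\mathrm{KL}(P\|Q)\ge-Pf-\log Qe^{-f}\ge D$.

**Theorem C.** For every null and every admissible $\mathcal H$, one test supermartingale satisfies
$$\gamma_t\le\exp\Big(-tD(Q)+(1+o(1))\sqrt{2V(Q)\,t\log\log t}\Big)$$
for all $\mathcal H$-regular $Q$ and all $\alpha$. By Theorem B, the constant is optimal for each $Q$, even among test supermartingales designed for that $Q$.

Here are two examples.

*Finite alphabets.* Let $\mathcal P$ be closed and convex and contain a law of full support. The class of all $f$ with $\sup_{\mathcal P}Pf\le0$ is admissible, and every $Q\notin\mathcal P$ of full support is regular. Indeed, $P^*$ has full support, since otherwise the derivative of $\mathrm{KL}(\cdot\|Q)$ towards a full-support law would be $-\infty$. The derivative towards $P\in\mathcal P$ is then $-PZ$, and it must be nonnegative.

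*Bounded means.* Let $\mathcal P$ be all laws on $[0,1]$ with mean $\mu$, and let $\mathcal H=\{\theta(x-\mu):\theta\in\mathbb R\}$. Every $Q\notin\mathcal P$ that charges both sides of $\mu$ is regular, because some exponential tilt of $Q$ has mean $\mu$.

The entropy condition cannot simply be dropped. Let $P$ be uniform on $[0,1]^d$. For $\nu>0$ let $C^\nu_0$ be the Banach space of $\nu$-Hölder functions with $Pf=0$, and put $dQ_f\propto e^f\,dP$.

**Theorem D.** Test $\{P\}$ against $\{Q_f:0\ne f\in C^\nu_0\}$.

1. If $\nu>d/2$, the bound of Theorem C is attainable for all $f$ simultaneously.
2. If $\nu<d/2$, one test supermartingale satisfies $\log\gamma_t\le-tD(Q_f)+O(t^{d/(2\nu+d)})$ for all $f$ and $\alpha$.
3. Let $0\le b_t=o(t^{d/(2\nu+d)})$, and let $\tau$ be a stopping time with $\mathbb P_P(\tau<\infty)<1$. Then for some $f$, $\ \log\mathbb P_{Q_f}(\tau>t)>-tD(Q_f)+b_t$ infinitely often.

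### An integral test

Let $\mathcal P=\{P\}$. Let $\varphi:\mathcal X\to\mathbb R^d$ have mean zero, identity covariance and $P|\varphi|^3<\infty$. Let $\Theta\subseteq\{\theta\ne0:Pe^{\theta\cdot\varphi}<\infty\}$ be nonempty, with nonempty interior if $d\ge2$. Define probability measures $dQ_\theta=e^{\theta\cdot\varphi-D_\theta}dP$. Then $D(Q_\theta)=D_\theta$ and $V=|\theta|^2$.

**Theorem E.** Let $h$ be positive, continuous, nondecreasing and unbounded, and put
$$I(h)=\int^\infty h(t)^d\,e^{-h(t)^2/2}\,\frac{dt}t .$$

1. If $I(h)<\infty$, one test supermartingale satisfies $\gamma_t\le\exp(-tD_\theta+|\theta|\sqrt t\,h(t))$ for all $\theta\in\Theta$, all $\alpha$ and all $t\ge t_0(\alpha)$.
2. If $I(h)=\infty$ and $\tau$ is a stopping time with $\mathbb P_P(\tau<\infty)<1$, then for some $\theta\in\Theta$ the probability $\mathbb P_{Q_\theta}(\tau>t)$ exceeds this bound infinitely often.

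For example, $h^2=2\log\log t+b\log\log\log t$ is attainable if and only if $b>d+2$. A known alternative is the case $d=1$ with $\Theta$ a single point. So the cost of not knowing the alternative first appears in the triple logarithm.

## 3. Proof of Theorem A

We use the following change of measure throughout. If $D<\infty$ and $A\in\sigma(X_1,\dots,X_t)$, then
$$\mathbb P_Q\big(A\cap\{S_t(Z)<\infty\}\big)=e^{-tD}\,\mathbb E_{P^*}\big[e^{S_t(Z)};A\big].\tag{1}$$

**Part 1.** Suppose $Y\ge0$, $PY\le1$ and $\mathrm{KL}(P\|Q)<\infty$. For $s>0$, Jensen's inequality gives
$$QY^{-s}\ge P\big[Y^{-s}(dP/dQ)^{-1}\big]\ge e^{-sP\log Y-\mathrm{KL}(P\|Q)}\ge e^{-\mathrm{KL}(P\|Q)}.$$
Applying this on $\mathcal X^t$, with $Y=W_t$ and $P\in\overline{\mathcal P}$, gives $\Lambda^{(t)}(W)\le D(Q)$. The i.i.d. product of $E$ has $\Lambda^{(t)}=\Lambda(E)\ge0$. It therefore remains to find, for $0\le c<D(Q)$, an e-variable with $\Lambda(E)>c$.

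We use a separation argument, as in the theory of information projections [C]. Give the finite signed measures the topology generated by bounded measurable functions. The set $\overline{\mathcal P}$ is convex. It is closed because, by truncation, bounded e-variables suffice to define it.

The set $K_c=\{P:\mathrm{KL}(P\|Q)\le c\}$ is convex and compact. Indeed, its densities form a closed, convex, uniformly integrable subset of $L^1(Q)$, which is weakly compact by the Dunford–Pettis theorem. If $D(Q)<\infty$, the nested compact sets $K_c\cap\overline{\mathcal P}$, $c>D(Q)$, have a common point $P^*$. It is unique by strict convexity.

Now let $0\le c<D(Q)$. The Hahn–Banach theorem gives a bounded $g$ and $\delta>0$ with $Pg\le0$ on $\overline{\mathcal P}$ and $Pg\ge\delta$ on $K_c$. For $\lambda\ge0$ put
$$\phi(\lambda)=-\log Qe^{-\lambda g},\qquad dQ^\lambda=e^{\phi(\lambda)-\lambda g}dQ.$$
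Then $\phi'(\lambda)=Q^\lambda g$ and $\mathrm{KL}(Q^\lambda\|Q)=\phi(\lambda)-\lambda\phi'(\lambda)$.

Suppose $\phi\le c$ everywhere. Then $\phi'(\lambda)\ge0$ implies $Q^\lambda\in K_c$, and hence $\phi'(\lambda)\ge\delta$. Since $\phi'(0)\ge\delta$, continuity gives $\phi'\ge\delta$ everywhere, which contradicts $\phi\le c$.

So $\phi(\lambda)>c$ for some $\lambda$. For large $s$, the function $E=1+\lambda g/s\ge\frac12$ is an e-variable, and $E^{-s}\to e^{-\lambda g}$ uniformly. Hence, for large $s$,
$$QE^{-s}<e^{-c}.\tag{2}$$

**Part 2.** In the Polish case, $K_c$ is also compact for weak convergence. Separating it from $\mathcal P$ in that topology makes $g$ and $E$ continuous. Separating a single point from $\mathcal P$ shows that $\overline{\mathcal P}=\mathcal P$.

In both cases, (2) is an open condition on $Q$ in a separable metrisable space. For each rational $c\ge0$, Lindelöf's theorem gives countably many pairs $(E,s)$ whose conditions (2) cover $\{Q\in\mathcal Q:D(Q)>c\}$. List all these e-variables as $E_1,E_2,\dots$, padding with the constant $1$ if necessary, and set
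$$W_t=\sum_i2^{-i}\prod_{n\le t}E_i(X_n).$$
If $(E_i,s)$ satisfies (2), Markov's inequality gives $\gamma_t\le(2^i/\alpha)^se^{-ct}$. So both exponents are at least $D(Q)$.

Conversely, if $D<\infty$, then (1) and the law of large numbers give $\bar\gamma_t\ge e^{-t(D+\varepsilon)}(1-\alpha-o(1))$ for every test supermartingale and every $\varepsilon>0$.

**Part 3.** Every $W_t$ is an e-variable on $(\Omega,\mathcal F_t)$. Conversely, every e-variable $Y\ge\frac12$ on that space is the time-$t$ value of the positive supermartingale $W_0=1$, $W_n=\mathbb E_0[Y\mid\mathcal F_n]$. Such $Y$ suffice in Part 1, which we apply to $(\Omega,\mathcal F_t)$. ∎

Part 3 shows that the essential-supremum bound of [F1, Cor. 4.13] can be strict, a question left open there. Let $X_1$ be a fair coin under both hypotheses. Let the conditional divergence of step two be $\kappa\in(0,\infty)$ after heads and zero after tails. At $t=2$ that bound is $\kappa/2$, whereas the ceiling is $\kappa/4$.

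## 4. Proof of Theorem B

In this section $\mathbb P=\mathbb P_{P^*}$ and $S_n=S_n(Z)$. The function $\psi$ is convex and continuous on $[0,1]$ and smooth on $(0,1)$. It satisfies $0\le\psi\le D$ and $\psi(0)=\psi'(0+)=0$. The function $\rho$ is nondecreasing in each argument, and
$$\rho(at,au)=a\,\rho(t,u)\qquad(a>0).\tag{3}$$

Part (iii) of the next lemma is akin to the estimates of Jain and Pruitt [JP] for nondecreasing random walks. It needs no further moment assumption because the upper tail of $Z$ is automatically exponential.

**Lemma 1.** There is a constant $C$, depending only on the law of $Z$, such that for $n\ge1$ and $u>0$:

(i) $\rho(n,u)\ge\sqrt{nu}/C$;

(ii) $\mathbb E S_n^-\le\rho(n,1)$;

(iii) if $u\le n/C$, then $\mathbb P\big(S_n\ge(1-C/\sqrt u)\rho(n,u)\big)\ge\frac12e^{-u-C\sqrt u}$.

*Proof.* (i) Let $Z'$ be an independent copy of $Z$. For $b\in(0,1)$,
$$\psi''(b)=\tfrac12e^{-2\psi(b)}\mathbb E\big[(Z-Z')^2e^{b(Z+Z')}\big]\ge\tfrac12e^{-2D}\mathbb E\big[(Z-Z')^2\min(1,e^{Z+Z'})\big]=:c_0>0.$$
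Thus $\psi(\beta)\ge c_0\beta^2/2$, and so $\rho(n,u)\ge\sqrt{2c_0nu}$.

(ii) For $\beta\in(0,1]$, Jensen's inequality gives
$$\beta\,\mathbb ES_n^+\le\log(1+e^{n\psi(\beta)})\le1+n\psi(\beta).$$
Also $\mathbb ES_n^-=\mathbb ES_n^+$.

(iii) For $0<b\le\beta\le\frac12$,
$$\begin{aligned}\psi''(\beta)\le\mathbb EZ^2e^{\beta Z}&\le\mathbb EZ^2e^{bZ}+\mathbb E(Z^+)^2e^{Z/2}\\&\le e^D\big(\psi''(b)+\psi'(\tfrac12)^2\big)+\mathbb E(Z^+)^2e^{Z/2}\le C_1\psi''(b),\end{aligned}$$
where the last step uses $\psi''\ge c_0$. Therefore
$$g(\beta):=\beta\psi'(\beta)-\psi(\beta)=\int_0^\beta b\,\psi''(b)\,db\ \ge\ \frac{\beta^2\psi''(\beta)}{2C_1}.$$

If $u/n\le g(\frac12)$, choose $\beta\le\frac12$ with $ng(\beta)=u$. The derivative of $(u+n\psi(b))/b$ is $(ng(b)-u)/b^2$, so this $\beta$ attains $\rho=\rho(n,u)$. In particular $\beta\rho=u+n\psi(\beta)\ge u$.

Put $Y=\beta S_n-n\psi(\beta)$. Under the probability measure $e^Yd\mathbb P$, the variable $Y$ has mean $u$ and variance $n\beta^2\psi''(\beta)\le2C_1u$. For $C\ge2\sqrt{C_1}$, the event $\{|Y-u|\le C\sqrt u\}$ therefore has tilted probability at least $\frac12$. Its $\mathbb P$-probability is then at least $\frac12e^{-u-C\sqrt u}$. On this event,
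$$S_n\ge\rho-C\sqrt u/\beta\ge(1-C/\sqrt u)\rho.\qquad∎$$

**Part 1.** Fix $c<c'<c''<1$ and put
$$\varepsilon=\tfrac13(1-c/c'),\qquad u=c'\log\log T,\qquad m=\lceil(\log T)^{c''}\rceil.$$
For $3\le t\le T$, monotonicity and (3) give $c\rho_t\le(1-3\varepsilon)\rho(t,u)$. If also $t\in G$, then (1) and Markov's inequality give
$$\mathbb P\big(\tau=\infty,\ S_t\ge(1-2\varepsilon)\rho(t,u)\big)\le e^{-\varepsilon\rho(t,u)}.\tag{4}$$

*Claim.* For large $T$, the set $G\cap[\log T,T]$ contains no points $n_1<\dots<n_m$ with $n_j\ge un_{j-1}$ for all $j\ge2$.

Suppose it does. Put $n_0=0$ and $a_j=\rho(n_j,u)$. All estimates below are uniform in the choice of the $n_j$. The events
$$A_j=\{S_{n_j}-S_{n_{j-1}}\ge(1-\varepsilon)a_j\}$$
are independent. We have $n_j-n_{j-1}\ge(1-1/u)n_j$, so (3) gives $\rho(n_j-n_{j-1},u)\ge(1-1/u)a_j$. Since $u=o(\log T)$, Lemma 1(iii) applies and gives $\mathbb P(A_j)\ge(\log T)^{-c'-o(1)}$. As $c''>c'$, some $A_j$ occurs with probability $1-o(1)$.

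Let $J$ be the *last* index for which $A_j$ occurs. The event $\{J=j\}$ is independent of $S_{n_{j-1}}$. For $j\ge2$, (3) gives $a_j\ge u\rho(n_{j-1},1)$, so Lemma 1(ii) yields
$$\mathbb P(S_{n_{j-1}}<-\varepsilon a_j)\le1/(\varepsilon u).$$
This is trivial for $j=1$. Summing over the values of $J$,
$$\mathbb P\big(S_{n_j}\ge(1-2\varepsilon)a_j\text{ for some }j\big)\ge\big(1-o(1)\big)\big(1-\tfrac1{\varepsilon u}\big)=1-o(1).$$
Together with (4) and Lemma 1(i), this gives
$$\mathbb P(\tau=\infty)\le o(1)+m\,e^{-\varepsilon\sqrt{u\log T}/C}=o(1).$$
The left side is a fixed positive number, so the claim follows.

Now select points of $G\cap[\log T,T]$ greedily, each the least one that is at least $u$ times its predecessor. By the claim, fewer than $m$ intervals $[n,un)$ cover this set. Hence
$$\sum_{t\in G,\,t\le T}\frac1t\le1+\log\log T+m(1+\log u)=(\log T)^{c''+o(1)}.$$
Since $c''>c$ was arbitrary, Part 1 follows.

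**Part 2.** We mix Forré's flattened likelihood ratios over geometric scales, following [R, HRMS]. Here and below, let $v_k\propto1/(k\log^2k)$, $k\ge2$, be probability weights. Then $\log(1/v_k)\sim\log k$.

Let $\beta_{m,k}$ attain $\rho(e^{k/m},\log k)$, and put
$$W_t=\sum_{m\ge1}\sum_{k\ge2}2^{-m}v_k\exp\big(\beta_{m,k}S_t-t\psi(\beta_{m,k})\big).$$
Fix $m$ and $\alpha$. Take $k=\lceil m\log t\rceil$ and $u=\log(2^m/(\alpha v_k))$. Then $u\sim\log k\sim\log\log t$ and $t\le e^{k/m}\le e^{1/m}t$. On $\{W_t\le1/\alpha\}$,
$$S_t\le\frac{u+t\psi(\beta_{m,k})}{\beta_{m,k}}\le(1+o(1))\,\rho(e^{k/m},\log k)\le(e^{1/m}+o(1))\,\rho_t .$$
By (1), $\limsup_t(tD+\log\gamma_t)/\rho_t\le e^{1/m}$. Let $m\to\infty$.

**Asymptotics of $\rho_t$.** The minimising $\beta$ solves $g(\beta)=u/t$, so it tends to zero with $u/t$. Hence $\psi(\beta)\sim A\beta^p$ with $p>1$ implies
$$\rho(t,u)\sim\tfrac p{p-1}\big((p-1)At\big)^{1/p}u^{1-1/p}\qquad(u/t\to0).$$
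Also $\psi(\beta)\sim\mathbb E[e^{\beta Z}-1-\beta Z]$. If $V<\infty$, dominated convergence gives $p=2$ and $A=V/2$. In the heavy-tailed case, $\{Z>0\}$ contributes $O(\beta^2)$, and $\{Z<0\}$ contributes
$$\int_0^\infty\beta(1-e^{-\beta x})\,\mathbb P(Z<-x)\,dx\sim\frac{a\,\Gamma(2-p)}{p-1}\,\beta^p.\qquad∎$$

## 5. Proofs of Theorems C and D

Under a composite null, a difference of two functions in $\mathcal H$ need not have nonpositive mean. We therefore cannot bet on the increments of an ordinary chaining argument. Instead we use a pathwise form of chaining that stays inside the convex hull of the class. The device comes from online learning [CGGG].

### Chaining inside the convex hull

Let $\mathcal G$ be nonempty and totally bounded, with $\|g\|_\infty\le B$ on $\mathcal G$ for some $B>0$. Put $\varepsilon_j=2^{1-j}B$ and $K_j=\mathcal N(\mathcal G,\varepsilon_{j+1})$.

**Lemma 2.** For integers $N,J\ge1$ there are functions $f_n\in\operatorname{conv}\mathcal G$, $n\le N$, depending measurably on $x_1,\dots,x_{n-1}$, with the following property. For each $f\in\mathcal G$ there is $g\in\mathcal G$ with $\|f-g\|_\infty\le\varepsilon_J$ such that, for all data and all $t\le N$,
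$$\sum_{n\le t}\big(g(x_n)-f_n(x_n)\big)\le R:=\sqrt N\sum_{j<J}\varepsilon_j\sqrt{\log K_j}.$$

*Proof.* Form nested partitions of $\mathcal G$ at levels $0,\dots,J$, starting from $\mathcal G$ itself. Each cell at level $j$ has diameter at most $\varepsilon_j$ and at most $K_j$ children.

Each cell outputs a function in each round. A leaf outputs a fixed member of itself. An inner cell outputs the average of its children's outputs, with weights proportional to $\exp(\zeta\cdot\text{the child's past total gain})$. The gain in round $n$ is the output evaluated at $x_n$.

By induction, each output lies in the convex hull of its cell. So in each round, the gains of the children of a level-$j$ cell lie in an interval of length $\varepsilon_j$. By the exponential-weights bound [CL, Thm. 2.2], the cell's total gain at any time $t\le N$ trails that of any child by at most
$$(\log K_j)/\zeta+\zeta N\varepsilon_j^2/8.$$
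A suitable $\zeta$ for each level makes this at most $\varepsilon_j\sqrt{N\log K_j}$. A cell with one child loses nothing.

Let $f_n$ be the output of the root, and sum these bounds along the path to the leaf containing $f$. ∎

Suppose now that $Pg\le0$ for all $g\in\mathcal G$ and $P\in\mathcal P$. For $0<\eta\le1/(2B)$,
$$U_t=\prod_{n\le t\wedge N}\big(1+\eta f_n(X_n)\big)$$
is a test supermartingale. For larger $\eta$ we set $U\equiv1$.

Let $\eta\le1/(2B)$ and $t\le N$. Let $F\le B$ be a measurable function that bounds every member of $\mathcal G$ in absolute value, and let $f,g$ be as in Lemma 2. Since $\log(1+y)\ge y-y^2/2-|y|^3$ for $|y|\le\frac12$,
$$\log U_t\ge\eta\big(S_t(g)-R\big)-\tfrac{\eta^2}2S_t(F^2)-t\eta^3B^3 .$$
On $\{U_t\le e^u\}$ this bounds $S_t(g)$ from above. If $dQ=e^{f-D}dP^*$, write $S_t(f)=S_t(g)+S_t(f-g)$ in (1) to obtain
$$tD+\log\mathbb P_Q(U_t\le e^u)\le\frac u\eta+R+t\eta^2B^3+t\log P^*e^{f-g+\eta F^2/2}.\tag{5}$$

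### Proof of Theorem C

For each $m\ge1$, cover $\mathcal H$ by countably many subclasses $\mathcal G$ of diameter at most $1/m$ and finite entropy integral. Enumerate, by $i\ge1$, all triples $(m,\mathcal G,a)$ with $a>0$ rational. For $k\ge2$ let $U^{i,k}$ be the process above with
$$N=\lceil e^{k/m}\rceil,\qquad\eta=a\sqrt{(\log k)/N},$$
and with $J$ so large that $\varepsilon_J\le N^{-1/2}$. Put $W=\sum_{i,k}2^{-i}v_kU^{i,k}$.

Fix $\alpha$, a regular $Q$ with its function $f$, and $m$ and $a$. Choose $i=(m,\mathcal G,a)$ with $f\in\mathcal G$, and let $F=\min(B,|f|+1/m)$. Take $k=\lceil m\log t\rceil$ and $u=\log(2^i/(\alpha v_k))$. Then
$$t\le N\le e^{1/m}t+1,\qquad u\sim\log k\sim\log\log t,\qquad\eta\to0.$$

The event $\{W_t\le1/\alpha\}$ is contained in $\{U_t^{i,k}\le e^u\}$, so (5) applies. The entropy condition gives $R=O(\sqrt t)$. Also $t\eta^2=O(\log\log t)$. The last term of (5) is at most $\sqrt N+t\eta P^*F^2/2+O(t\eta^2)$. Therefore
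$$\limsup_t\frac{tD+\log\gamma_t}{\sqrt{t\log\log t}}\le e^{1/(2m)}\Big(\frac1a+\frac a2P^*(|f|+1/m)^2\Big).$$
Let $m\to\infty$ and $a\to\sqrt{2/V(Q)}$. The right side tends to $\sqrt{2V(Q)}$. ∎

### Proof of Theorem D

By the Kolmogorov–Tikhomirov bound [VW, Thm. 2.7.1], each ball of $C_0^\nu$ has $\log\mathcal N(\cdot,\varepsilon)=O(\varepsilon^{-d/\nu})$.

**Part 1.** For $\nu>d/2$ the class $C_0^\nu$ is admissible, so Theorem C applies.

**Part 2.** Let $U^{i,k}$ use the ball of radius $i$, with
$$N=2^k,\qquad\eta=N^{-1/2},\qquad\varepsilon_J\asymp N^{-\nu/(2\nu+d)}.$$
Mix these with weights $2^{-i}v_k$. Given $f$, choose a ball containing it, and apply (5) with $F=B$ and $t\le N<2t$. Then $u/\eta=O(\sqrt t\log\log t)$. Since $\nu<d/2$,
$$R=O\big(\sqrt N\,\varepsilon_J^{1-d/(2\nu)}\big)=O(t^{d/(2\nu+d)}).$$
Since $P(f-g)=0$, Hoeffding's lemma bounds the last term of (5) by $t\varepsilon_J^2/2+O(\sqrt t)$. As $d/(2\nu+d)>\frac12$, every term is $O(t^{d/(2\nu+d)})$.

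**Part 3.** Put
$$r_t(f)=tD(Q_f)+\log\mathbb P_{Q_f}(\tau>t)=\log\mathbb E_P[e^{S_t(f)};\tau>t].$$
This is a continuous convex function on $C_0^\nu$, and $r_t(0)\le0$. Suppose that for every $f$ we have $r_t(f)\le b_t$ eventually.

Baire's theorem gives $f_0$, $\delta>0$ and $t_0$ such that $r_t(f_0+2g)\le b_t$ whenever $\|g\|_{C^\nu}\le\delta$ and $t\ge t_0$. Enlarge $t_0$ so that also $r_t(-f_0)\le b_t$ for $t\ge t_0$. By convexity,
$$r_t(g)\le b_t\qquad\text{whenever }\|g\|_{C^\nu}\le\delta\text{ and }t\ge t_0.\tag{6}$$

We contradict (6) with Ingster's random-sign perturbations [In]. Let $\chi\ne0$ be smooth, with integral zero and compact support in $(0,1)^d$. Put $k=\lceil t^{1/(2\nu+d)}\rceil$, $M=k^d$, and
$$\chi_j(x)=k^{-\nu}\chi(kx-j),\qquad j\in\{0,\dots,k-1\}^d.$$
The supports are disjoint. After multiplying $\chi$ by a small constant, every signed sum $\sum_j\pm\chi_j$ has Hölder norm at most $\delta$, for every $k$. Put $Y_j=S_t(\chi_j)$. Exponentiating (6) and averaging over signs gives
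$$\mathbb E_P\Big[\prod_j\cosh Y_j;\ \tau>t\Big]\le e^{b_t}.\tag{7}$$

We have $\mathbb EY_j^2\asymp tk^{-2\nu-d}\asymp1$ and $\mathbb EY_j^4=O(1)$. Hölder's inequality then gives $\mathbb E|Y_j|\ge2c_1$ for a constant $c_1>0$. Changing one observation changes $\sum_j|Y_j|$ by $O(k^{-\nu})$. By the Efron–Stein inequality, this sum has variance $O(tk^{-2\nu})=O(M)$. Hence $M^{-1}\sum_j|Y_j|\ge c_1$ with probability $1-o(1)$.

Since $\log\cosh$ is even and convex, the left side of (7) is at least
$$\big(\mathbb P_P(\tau=\infty)-o(1)\big)(\cosh c_1)^M .$$
This contradicts $b_t=o(M)$. ∎

## 6. Proof of Theorem E

The proof converts error bounds into almost-sure envelopes of a random walk, and back. Kontoyiannis [K] uses a related passage for code lengths.

Write $S_n=S_n(\varphi)$ and $\mathbb P=\mathbb P_P$. Let $B$ be standard Brownian motion in $\mathbb R^d$. We use two classical theorems.

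- **Kolmogorov's test** [IM, §4.12]. The event that $|B_t|\le\sqrt t\,h(t)$ for all large $t$ has probability one if $I(h)<\infty$, and probability zero otherwise.
- **Strong approximation** [E]. Under our moment assumptions, $S$ and $B$ can be coupled so that $|S_n-B_n|=O(n^{1/3})$ a.s.

Put $\tilde h=\min(h,\log t)$ and $h_\pm=\tilde h\pm1/\tilde h$. These functions are eventually nondecreasing. The integrand for $\tilde h$ is eventually the maximum of those for $h$ and $\log t$, and it is within constant factors of those for $h_\pm$. So $I(h_\pm)<\infty$ if and only if $I(h)<\infty$. Note also that $t^{1/3}=o(\sqrt t/\tilde h)$.

**Part 1.** The two theorems, applied with $h_-$, show that almost surely $|S_t|\le\sqrt t\,h(t)$ eventually. Choose $n_j$ so that
$$A_j=\{|S_t|>\sqrt t\,h(t)\text{ for some }t\ge n_j\}$$
has probability at most $2^{-j}$. Following Ville [V], put $Y=\sum_{j\ge1}\mathbf 1_{A_j}$ and
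$$W_t=1-\mathbb EY+\mathbb E[Y\mid X_1,\dots,X_t],$$
where the conditional expectation is defined by integrating out the future coordinates.

Fix $j>1/\alpha$ and $t\ge\max(n_1,\dots,n_j)$. If $|S_t|>\sqrt t\,h(t)$, then $W_t\ge j$. So on $\{W_t\le1/\alpha\}$ we have $\theta\cdot S_t\le|\theta|\sqrt t\,h(t)$ for every $\theta$. Now apply (1).

**Part 2.** Suppose the bound holds eventually for each $\theta\in\Theta$. By (1), this means that eventually
$$\mathbb E[e^{\theta\cdot S_t};\tau>t]\le e^{|\theta|\sqrt t\,h(t)}.\tag{8}$$
We show that $I(h)<\infty$.

There are $a>0$, $t_0$, and a nonempty relatively open subset $O$ of the unit sphere such that (8) holds for all $\theta\in aO$ and $t\ge t_0$. For $d=1$, take $O$ to be a single point. For $d\ge2$, the left side of (8) is lower semicontinuous in $\theta$ by Fatou's lemma, so Baire's theorem applies on a closed ball in $\Theta$.

Let $O_t\subseteq O$ be a $1/t$-net of $O$ with at most $Ct^{d-1}$ points. Markov's inequality gives
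$$\mathbb P\Big(\tau=\infty,\ \max_{v\in O_t}v\cdot S_t>\sqrt t\,h(t)+\tfrac{d+1}a\log t\Big)\le Ct^{-2}.$$
Apply the Borel–Cantelli lemma, and use $|S_t|=o(t)$ to pass from $O_t$ to $O$. With positive probability, $\sup_{v\in O}v\cdot S_t$ eventually exceeds $\sqrt t\,h(t)$ by at most a constant times $\log t$. By strong approximation, the event
$$\limsup_n\ n^{-1/3}\Big(\sup_{v\in O}v\cdot B_n-\sqrt n\,h(n)\Big)<\infty$$
has positive probability. It is a tail event of the increments, so it has probability one.

By orthogonal invariance, the same holds for every orthogonal image of $O$. Finitely many such images cover the sphere. Hence
$$\limsup_n n^{-1/3}\big(|B_n|-\sqrt n\,h(n)\big)<\infty\quad\text{a.s.}$$
Almost surely, the oscillation of $B$ on $[n,n+1]$ is $o(n^{1/3})$, and $|B_t|\le\sqrt t\log t$ eventually. So $|B_t|\le\sqrt t\,h_+(t)$ for all large real $t$. Kolmogorov's test gives $I(h_+)<\infty$, and hence $I(h)<\infty$. ∎

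## 7. Scope

The exceptional set in Theorem B cannot be removed. Suppose the null is simple and $V<\infty$. Mix the designs tuned to horizons $t_j$ with weights $2^{-j}$. The second-order term at $t_j$ is then at most $\rho(t_j,\log(2^j/\alpha))$, which is $o(\rho_{t_j})$ if $j=o(\log\log t_j)$.

The remainders in Theorems C and D may depend on $Q$ and $\alpha$. For a composite null and a non-regular alternative, we prove the exponent and the second-order converse, but no matching second-order upper bound. The endpoint $\nu=d/2$ is not settled here.

## References

- **[BHLP]** F. Brandão, A. Harrow, J. Lee, Y. Peres. Adversarial hypothesis testing and a quantum Stein's lemma for restricted measurements. *IEEE Trans. Inf. Theory* 66 (2020).
- **[C]** I. Csiszár. Sanov property, generalized I-projection and a conditional limit theorem. *Ann. Probab.* 12 (1984).
- **[CGGG]** N. Cesa-Bianchi, P. Gaillard, C. Gentile, S. Gerchinovitz. Algorithmic chaining and the role of partial feedback in online nonparametric learning. *COLT* 2017.
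- **[CL]** N. Cesa-Bianchi, G. Lugosi. *Prediction, Learning, and Games.* Cambridge, 2006.
- **[CWAR]** E. Clerico, T. Wegel, I. Azangulov, P. Rebeschini. Time-sensitive anytime-valid testing. arXiv:2605.06521.
- **[E]** U. Einmahl. Strong invariance principles for partial sums of independent random vectors. *Ann. Probab.* 15 (1987).
- **[F1]** P. Forré. The type-II error of test supermartingales: e-power versus the Chernoff–Stein exponent. arXiv:2609.27765.
- **[F2]** P. Forré. Type-II error bounds for test supermartingales from lower-tail hypotheses. arXiv:2609.27766.
- **[Fa]** R. Farrell. Asymptotic behavior of expected sample size in certain one sided tests. *Ann. Math. Statist.* 35 (1964).
- **[H]** W. Hoeffding. Asymptotically optimal tests for multinomial distributions. *Ann. Math. Statist.* 36 (1965).
- **[HRK]** K. V. Harsha, J. Ravi, T. Koch. On the second-order asymptotics of the Hoeffding test and other divergence tests. arXiv:2403.03537.
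- **[HRMS]** S. Howard, A. Ramdas, J. McAuliffe, J. Sekhon. Time-uniform, nonparametric, nonasymptotic confidence sequences. *Ann. Statist.* 49 (2021).
- **[I]** *An iterated-logarithm price of anytime validity for log-optimal e-processes.* arXiv:2611.11874.
- **[IM]** K. Itô, H. McKean. *Diffusion Processes and Their Sample Paths.* Springer, 1965.
- **[In]** Yu. Ingster. Asymptotically minimax hypothesis testing for nonparametric alternatives I–III. *Math. Methods Statist.* 2 (1993).
- **[JP]** N. Jain, W. Pruitt. Lower tail probability estimates for subordinators and nondecreasing random walks. *Ann. Probab.* 15 (1987).
- **[K]** I. Kontoyiannis. Second-order noiseless source coding theorems. *IEEE Trans. Inf. Theory* 43 (1997).
- **[KM]** N. Koning, S. van Meer. Anytime validity is free: inducing sequential tests. arXiv:2501.03982.
- **[LRR]** M. Larsson, A. Ramdas, J. Ruf. The numeraire e-variable and reverse information projection. *Ann. Statist.* 53 (2025).
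- **[O]** *The optimal rates of sequential testing and bandit identification.* arXiv:2612.05673.
- **[R]** H. Robbins. Statistical methods related to the law of the iterated logarithm. *Ann. Math. Statist.* 41 (1970).
- **[S]** V. Strassen. Asymptotische Abschätzungen in Shannons Informationstheorie. *Trans. Third Prague Conf.*, 1962.
- **[T]** *Log-optimal two-sample testing by betting.* arXiv:2611.19062.
- **[V]** J. Ville. *Étude critique de la notion de collectif.* Gauthier-Villars, 1939.
- **[VE]** E. Vera-Sigüenza, A. R. Esposito. Finite sample bounds for composite hypothesis testing. arXiv:2608.28068.
- **[VW]** A. van der Vaart, J. Wellner. *Weak Convergence and Empirical Processes.* Springer, 1996.
- **[ZCYC]** S. Zhu, B. Chen, P. Yang, Z. Chen. Universal hypothesis testing with kernels: asymptotically optimal tests for goodness of fit. arXiv:1802.07581.
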